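\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\newcommand{\Hi}{\mathscr{H}^\infty}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Sz}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Boundary moduli of bounded Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the moduli of the boundary values of bounded Dirichlet series on the imaginary axis, answering a question of Saksman and Seip. The criterion is an analogue of Szeg\H{o}'s theorem and requires no regularity. It rests on the fact that every bounded nonnegative measurable function has a largest boundary modulus below it. In particular, sums and bounded suprema of boundary moduli are boundary moduli. We give explicit descriptions for periodic functions and for uniformly continuous functions that are bounded away from zero. The method also characterizes the boundary moduli of bounded analytic functions in the bidisc, while the corresponding statements are false in three or more variables.
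\end{abstract}

\maketitle

\section{Introduction}
We write $\Hi$ for the algebra of Dirichlet series
\[f(s)=\sum_{n=1}^\infty a_n n^{-s}\]
that converge to a bounded function in $\mathbb{C}_0$, where $\mathbb{C}_\kappa=\{s=\sigma+it:\sigma>\kappa\}$. By a theorem of Bohr \cite{Bohr}, the convergence is uniform in each $\mathbb{C}_\kappa$ with $\kappa>0$, so $f$ is almost periodic there. By Fatou's theorem, $f$ has boundary values $f(i\tau)$ for almost every real $\tau$. Let us call a function $\psi$ on $\R$ a \emph{boundary modulus} if $\psi(\tau)=|f(i\tau)|$ almost everywhere for some $f$ in $\Hi$.

Saksman and Seip \cite{SS} discovered that a boundary modulus can be very far from almost periodic: its quadratic mean need not exist. They went on to ask \cite[Question~1]{SS} which functions are boundary moduli. They expected this to be difficult, since the corresponding problem was unsolved even for the bidisc. Brevig, Kouroupis, and Perfekt \cite[Corollary~3.7]{BKP} showed that the answer is not the same as for general bounded analytic functions in $\mathbb{C}_0$, because a nontrivial boundary modulus has to satisfy
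\begin{equation}\label{eq:BKP}
\sup_{t\in\R}\int_t^{t+1}\big|\log\psi(\tau)\big|\,d\tau<\infty.
\end{equation}
More recently, Carando and Marchesano \cite{CM} have studied those $f$ for which the quadratic mean on the imaginary axis has the expected value.

The purpose of this paper is to answer the question of Saksman and Seip. Throughout, $\psi$ denotes a bounded and nonnegative measurable function on $\R$. We define its \emph{Szeg\H{o} function} in $\mathbb{C}_0$ by
\begin{equation}\label{eq:szego}
\Sz_\psi(s)=\inf\left\{\int_\R|k(\tau)|\,\psi(\tau)\,d\tau\,:\,\int_\R k(\tau)\,n^{-i\tau}\,d\tau=n^{-s}\text{ for }n=1,2,3,\ldots\right\},
\end{equation}
where $k$ ranges over $L^1(\R)$. The Poisson kernel $P_s(\tau)=\frac1\pi\frac{\sigma}{\sigma^2+(t-\tau)^2}$ is always a competitor.

\begin{theorem}\label{thm:main}
The function $\psi$ is a boundary modulus if and only if
\begin{equation}\label{eq:criterion}
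\lim_{\sigma\to0^+}\Sz_\psi(\sigma+i\tau)=\psi(\tau)
\end{equation}
for almost every $\tau$ in $\R$.
\end{theorem}

If $n$ were to run through all real numbers $n\geq1$ in \eqref{eq:szego}, then the infimum would be $\exp\int P_s\log\psi$ by Szeg\H{o}'s theorem, and for nontrivial $\psi$ the condition \eqref{eq:criterion} would be the classical requirement that the logarithmic integral converges. With only the integers present, $\Sz_\psi$ turns out to be almost periodic in every $\mathbb{C}_\kappa$ with $\kappa>0$, whatever $\psi$ is. Thus \eqref{eq:criterion} expresses exactly how much almost periodicity survives on the boundary.

Duality alone shows that \eqref{eq:criterion} is necessary. In the other direction it only provides a different Dirichlet series for each point $s$. In one variable these could be combined by means of an outer function, but the outer function with modulus $\psi$ is in general not a Dirichlet series. The substitute is our second main result. Set
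\[\K_\psi=\{f\in\Hi\,:\,|f(i\tau)|\leq\psi(\tau)\text{ for almost every }\tau\}.\]
This is a complete metric space under the norm $\|f\|_2=\big(\sum|a_n|^2\big)^{1/2}$.

\begin{theorem}\label{thm:largest}
For every $\psi$ there is a boundary modulus $\psi_\ast\leq\psi$ such that $\K_\psi=\K_{\psi_\ast}$. The identity $|f(i\tau)|=\psi_\ast(\tau)$ holds almost everywhere for every $f$ in a dense $G_\delta$ subset of $\K_\psi$, and
\[\psi_\ast(\tau)=\lim_{\sigma\to0^+}\Sz_\psi(\sigma+i\tau)\]
for almost every $\tau$.
\end{theorem}

Since $\K_\psi$ contains the zero function, every boundary modulus is attained by functions $f$ for which $\|f\|_2$ is as small as we please. For $\psi=1$ this is the phenomenon found in \cite[Theorem~1]{SS}. Another consequence is that the boundary moduli form a convex cone.

\begin{corollary}\label{cor:cone}
Let $(\psi_j)_{j\geq1}$ be boundary moduli and let $1\leq r<\infty$. Each of the functions $\sup_j\psi_j$ and $\big(\sum_j\psi_j^r\big)^{1/r}$ is a boundary modulus, provided that it is bounded.
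\end{corollary}

We have no closed formula for $\Sz_\psi$ in general, but the answer can be made explicit in natural cases. For regular functions, it is a one-sided form of almost periodicity.

\begin{corollary}\label{cor:uc}
Suppose that $\psi$ is uniformly continuous and that $\inf\psi>0$. Then $\psi$ is a boundary modulus if and only if
\begin{equation}\label{eq:lsc}
\psi(\tau)\leq\liminf_{k\to\infty}\psi(\tau+\tau_k)
\end{equation}
for every $\tau$ and every sequence $(\tau_k)_{k\geq1}$ such that $p^{-i\tau_k}\to1$ for each prime $p$.
\end{corollary}

For rougher functions, the difference between integers and rational numbers becomes visible.

\begin{theorem}\label{thm:periodic}
Suppose that $\psi$, as an element of $L^\infty(\R)$, is non-constant and periodic with least period $2\pi/\log q$, where $q>1$.
\begin{enumerate}
\item[(a)] If $q$ is an integer, then $\psi$ is a boundary modulus if and only if \eqref{eq:BKP} holds.
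\item[(b)] If $q$ is rational but not an integer, then $\psi$ is a boundary modulus if and only if it agrees almost everywhere with a lower semicontinuous function and $\psi(\tau)\geq|R(q^{-i\tau})|$ almost everywhere for some polynomial $R\not\equiv0$.
\item[(c)] If $q$ is irrational, then $\psi$ is not a boundary modulus.
\end{enumerate}
\end{theorem}

Part (a) is classical and is included for comparison. For example, let $D$ be a Cantor set of positive measure in a short arc of the unit circle $\T$. Then $1+\mathbf{1}_D(q^{-i\tau})$ is a boundary modulus for $q=2$, but not for $q=3/2$.

A central theme of \cite{BKP} is that a function in $\Hi$ also has boundary values of a second kind, which live on the infinite torus $\T^\infty$ and form the space $H^\infty(\T^\infty)$. One may ask whether Theorems~\ref{thm:main} and~\ref{thm:largest} hold on tori. For a bounded measurable function $\Psi\geq0$ on $\T^d$ and a point $z$ in the polydisc $\D^d$, where $d<\infty$, let $\Sz_\Psi(z)$ be the infimum of $\int_{\T^d}|k|\Psi$ over all $k$ in $L^1(\T^d)$ such that $\int_{\T^d}kQ=Q(z)$ for every polynomial $Q$. Integrals over tori are taken with respect to the normalized Haar measure. The analogue of \eqref{eq:criterion} is that
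\begin{equation}\label{eq:criteriond}
\lim_{r\to1^-}\Sz_\Psi(rz)=\Psi(z)\qquad\text{for almost every }z\text{ in }\T^d.
\end{equation}

\begin{theorem}\label{thm:tori}
\leavevmode
\begin{enumerate}
\item[(a)] Every bounded measurable function $\Psi\geq0$ on $\T^2$ has a largest minorant of the form $|F|$ with $F$ in $H^\infty(\T^2)$. It is itself of this form if and only if \eqref{eq:criteriond} holds.
\item[(b)] There is a function $\Psi\colon\T^3\to[1/2,3/2]$ that satisfies \eqref{eq:criteriond} and is both the supremum and the uniform limit of a sequence $(|F_j|)_{j\geq1}$ with $F_j$ in $H^\infty(\T^3)$, but is not the modulus of a function in $H^\infty(\T^d)$ for any $3\leq d\leq\infty$.
\end{enumerate}
\end{theorem}

Part (a) settles the bidisc problem mentioned by Saksman and Seip. Part (b) shows that Theorem~\ref{thm:main} is not a formal consequence of duality, and that the two kinds of boundary values behave differently here as well. We leave open the description of the moduli on $\T^d$ for $d\geq3$.

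As a last application, we consider the counting function
\[N_f(\xi,T)=\frac{\pi}{T}\sum_{\substack{s\in\mathbb{C}_0,\ f(s)=\xi\\|\mim s|<T}}\mre s.\]
It is shown in \cite[Theorem~1.7]{BKP} that for each $\eps>0$ the limit as $T\to\infty$ can fail to exist for quasi-every $\xi$ with $\eps<|\xi|<1$, and a version with $\eps=0$ is asked for.

\begin{corollary}\label{cor:nolim}
There is a Dirichlet series $f$ mapping $\mathbb{C}_0$ to $\D$ such that $N_f(\xi,T)$ has no limit as $T\to\infty$ for quasi-every $\xi$ in $\D$.
\end{corollary}

Let us comment on the method. Positive lower semicontinuous functions were realized as moduli by Rudin \cite[\S3.5]{Rudin69} in polydiscs and by Aleksandrov \cite{Aleksandrov} in the ball and in more general settings (see also \cite{Rudin86,KM}). Saksman and Seip adapted Rudin's construction to the imaginary axis. These arguments approximate the given function from below by continuous functions, which is impossible for a general boundary modulus.

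We instead splice two arbitrary elements of $\K_\psi$ together along a compact piece of the imaginary axis. The main new tool is Theorem~\ref{thm:local}, by which the rough part of any function in $\Hi$ can be localized near such a piece without leaving $\Hi$. It plays a role similar to that of tightness in the sense of Cole and Gamelin \cite{CG}. We combine it with two known devices: Bishop's averaging over nested neighbourhoods \cite{Bishop}, and the use of points of continuity of a map of the first Baire class, as in the theory of differential inclusions \cite{Kirchheim}.

\subsection*{Organization}
Section~\ref{sec:prelim} contains background material and a construction of peak functions. The localization theorem is established in Section~\ref{sec:local}, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}, Theorem~\ref{thm:largest}, and Corollary~\ref{cor:cone}. The proofs of Corollary~\ref{cor:uc}, Theorem~\ref{thm:periodic}, and Corollary~\ref{cor:nolim} occupy Section~\ref{sec:explicit}. Theorem~\ref{thm:tori} is proved in Section~\ref{sec:tori}.

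\section{Characters and neighbourhoods}\label{sec:prelim}
We identify $f$ in $\Hi$ with the function $\tau\mapsto f(i\tau)$ and write $\|f\|_\infty$ for its supremum norm. Note that $\|fg\|_2\leq\|f\|_2\|g\|_\infty$. Estimates on subsets of $\R$ are understood to hold almost everywhere, and everywhere if the functions involved are continuous.

The points $\chi$ of $\T^\infty$ are regarded as characters of the multiplicative group of positive rational numbers, and $f_\chi(s)=\sum a_n\chi(n)n^{-s}$. We will use the following known facts.
\begin{enumerate}
\item[(F1)] Every bounded sequence in $\Hi$ has a subsequence that converges to an element of $\Hi$, uniformly in each $\mathbb{C}_\kappa$ with $\kappa>0$ \cite[Lemma~18]{Bayart}. The coefficients then converge, and the boundary values converge weak-$\ast$ in $L^\infty(\R)$.
\item[(F2)] If $f$ is in $\Hi$, then so is $f_\chi$ and $\|f_\chi\|_\infty=\|f\|_\infty$ (see \cite{HLS} or \cite[Lemma~2.1]{BKP}).
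\item[(F3)] For a finite set of primes $S$, the substitution $z_p=p^{-s}$ identifies $H^\infty(\D^S)$ isometrically with the functions in $\Hi$ that involve only the primes in $S$. Deleting the terms of $f$ that involve other primes does not increase $\|f\|_\infty$ (see \cite{HLS}).
\item[(F4)] If $f$ is in $\Hi$, then $\|f\|_2^2\leq\liminf_{T\to\infty}\frac1{2T}\int_{-T}^T|f(i\tau)|^2\,d\tau$ (see \cite[Section~2]{SS}).
\end{enumerate}
It follows from (F2) that if $\nu$ is a finite complex measure on $\T^\infty$, then multiplying each $a_n$ by $\int\chi(n)\,d\nu(\chi)$ defines an operator on $\Hi$ of norm at most $\|\nu\|$. We also note that if $a_n=0$ unless $N$ divides $n$, then $N^sf$ is in $\Hi$ and has the same norm as $f$. Indeed, it is bounded for $\sigma\leq2$, it converges absolutely for $\sigma\geq2$, and its boundary modulus is that of $f$.

Let $K_R(x)=(1-\cos Rx)/(\pi Rx^2)$ be the Fej\'er kernel, whose Fourier transform is $(1-|\xi|/R)_+$. For $k\geq2$ we set $L_k=2K_{2\log k}-K_{\log k}$ and define the de la Vall\'ee Poussin means
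\[V_kf(s)=\int_\R f(s+ix)L_k(x)\,dx=\sum_{n\leq k^2}\nu_k(n)a_nn^{-s}.\]
Here $0\leq\nu_k(n)\leq1$, with $\nu_k(n)=1$ for $n\leq k$. We have $\|V_kf\|_\infty\leq3\|f\|_\infty$, and $V_kf\to f$ almost everywhere on $\R$ as $k\to\infty$.

The \emph{Kronecker topology} is the weakest topology on $\R$ in which $\tau\mapsto p^{-i\tau}$ is continuous for every prime $p$. It is metrizable and coarser than the usual topology. From now on, a \emph{neighbourhood} of a subset of $\R$ is a set that contains it and is open in the Kronecker topology, while \emph{compact} refers to the usual topology. Every compact set $E$ has neighbourhoods $U$ of arbitrarily small upper density
\[\overline{d}(U)=\limsup_{T\to\infty}\frac{|U\cap[-T,T]|}{2T}.\]
Indeed, the image of $E$ under $\tau\mapsto(2^{-i\tau},3^{-i\tau})$ is a compact null set in $\T^2$. We can take $U=\{\tau:\Phi(2^{-i\tau},3^{-i\tau})>1\}$ for a continuous function $\Phi\geq0$ of small integral and use Weyl's equidistribution theorem.

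The next result says that peak functions exist as soon as we give up analyticity in a single prime.

\begin{lemma}\label{lem:peak}
Let $U$ be a neighbourhood of a compact set $E$, let $p$ be a prime, and let $\eps>0$. There are an integer $M\geq1$ and a Dirichlet polynomial $Q$ such that $\phi(s)=p^{Ms}Q(s)$ satisfies
\[|\phi|\leq1\text{ on }\R,\qquad|\phi-1|<\eps\text{ on }E,\qquad|\phi|<\eps\text{ outside }U.\]
\end{lemma}

\begin{proof}
By compactness, there are distinct primes $q_1,\ldots,q_d$ other than $p$ and an open set $O$ in $\T\times\T^d$ such that $E\subseteq\gamma^{-1}(O)\subseteq U$, where $\gamma(\tau)=(p^{-i\tau},q_1^{-i\tau},\ldots,q_d^{-i\tau})$. Since $E$ is bounded, the section $E_\zeta=\{w:(\zeta,w)\in\gamma(E)\}$ is finite for each $\zeta$ in $\T$. Set $\eta=\eps/2$ and
\[R_\zeta(w)=\sum_{\xi\in E_\zeta}\prod_{j=1}^d\left(\frac{1+w_j\overline{\xi_j}}{2}\right)^N.\]
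If $N=N(\zeta)$ is large, then $|R_\zeta|<1+\eta$ on $\T^d$, $|R_\zeta(w)-1|<\eta$ when $(\zeta,w)$ is in $\gamma(E)$, and $|R_\zeta(w)|<\eta$ when $(\zeta,w)$ is not in $O$. Since $\gamma(E)$ and the complement of $O$ are compact, the same polynomial has these properties for all $\zeta'$ in an open arc around $\zeta$. We cover $\T$ by finitely many such arcs, around points $\zeta_l$, and take a continuous partition of unity $(\rho_l)$ subordinate to them. The function
\[\Phi(\zeta,w)=\sum_l\rho_l(\zeta)R_{\zeta_l}(w)\]
satisfies $|\Phi|<1+\eta$ everywhere, $|\Phi-1|<\eta$ on $\gamma(E)$, and $|\Phi|<\eta$ outside $O$. These are strict inequalities on compact sets, so they persist when each $\rho_l$ is replaced by a nearby trigonometric polynomial. We then take $\phi(i\tau)=\Phi(\gamma(\tau))/(1+\eta)$.
\end{proof}

If we first shrink $U$ to make $\overline{d}(U)$ small and then use (F4), we get the following.

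\begin{lemma}\label{lem:bump}
If $U$ is a neighbourhood of a compact set $E$ and $\eps>0$, then there is a Dirichlet polynomial $Q$ with $\|Q\|_\infty\leq1$ and $\|Q\|_2\leq\eps$ such that $|Q|\geq1/2$ on $E$ and $|Q|\leq\eps$ outside $U$.
\end{lemma}

\section{Localization near the imaginary axis}\label{sec:local}
The goal of this section is the following result. It says that $u-V_ku$ can be cut off outside a given neighbourhood, with a bound that does not depend on the neighbourhood.

\begin{theorem}\label{thm:local}
For every $u$ in $\Hi$, there are functions $B_k$ in the unit ball of $\Hi$ with $\|1-B_k\|_2\to0$ and with the following property. Let $U$ be a neighbourhood of a compact set $E$ of diameter at most $1$ and let $\eps>0$. For every sufficiently large $k$, there is $v$ in $\Hi$ such that
\begin{enumerate}
\item[(i)] $\|v\|_\infty\leq40\|u\|_\infty$ and $\|v\|_2\leq\eps$;
\item[(ii)] $|v|\leq\eps$ outside $U$;
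\item[(iii)] $|B_k(u-V_ku-v)|\leq\eps$ on some neighbourhood of $E$.
\end{enumerate}
\end{theorem}

The small and the large primes will be treated separately. Fix $P\geq2$. An integer is \emph{$P$-smooth} if it has no prime factor greater than $P$. For $u(s)=\sum a_nn^{-s}$ in $\Hi$ and a $P$-smooth integer $n$, we set
\[C_n^Pu(s)=\sum_m a_{nm}m^{-s},\]
where $m$ runs through the positive integers with no prime factor $p\leq P$. Formally, $u$ is the sum of the terms $n^{-s}C_n^Pu$. Each of them is the average of $\overline{\chi(n)}u_\chi$ over the group of characters with $\chi(p)=1$ for all $p>P$, so $C_n^Pu$ is in $\Hi$.

Our first lemma shows that the contribution from the large primes can be made uniformly small by a multiplier that is close to $1$ in the mean.

\begin{lemma}\label{lem:tail}
Let $u$ be in $\Hi$ and $\eps>0$. For every sufficiently large $P$, there is $B$ in the unit ball of $\Hi$ such that
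\[\|1-B\|_2\leq\eps\qquad\text{and}\qquad\|B(C_1^Pu-a_1)\|_\infty\leq\eps.\]
\end{lemma}

\begin{proof}
We may assume that $a_1=0$ and $\|u\|_\infty\leq1$. For a finite set of primes $S$, let $F_S$ be the function in the unit ball of $H^\infty(\D^S)$ obtained from $u$ by (F3). By a \emph{representing measure} we mean a probability measure $\mu$ such that $\int Q\,d\mu=Q(0)$ for every polynomial $Q$. Set
\[\delta(P)=\sup\int|F_S|^2\,d\mu,\]
where the supremum is over all finite sets $S$ of primes greater than $P$ and all representing measures $\mu$ with compact support in $\D^S$.

We claim that $\delta(P)\to0$. If not, then since $\delta$ is non-increasing, there are $c>0$, disjoint sets $S_1,S_2,\ldots$, and corresponding measures $\mu_1,\mu_2,\ldots$ such that $\int|F_{S_j}|^2\,d\mu_j\geq c$. Let $S=S_1\cup\cdots\cup S_L$ and $\mu=\mu_1\times\cdots\times\mu_L$. Integrating an analytic function against $\mu_j$ amounts to setting the variables in $S_j$ equal to $0$. Hence the functions $F_{S_j}$ are orthogonal in $L^2(\mu)$, and
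\[\int F_S\overline{F_{S_j}}\,d\mu=\int|F_{S_j}|^2\,d\mu_j.\]
Bessel's inequality gives $Lc\leq\int|F_S|^2\,d\mu\leq1$, which is false for large $L$.

For a real continuous function $\Phi$ on $\T^S$, the Hahn--Banach theorem gives
\[\inf\{\mre Q(0)\,:\,\mre Q\geq\Phi\text{ on }\T^S\}=\max\int\Phi\,d\mu,\]
where $Q$ ranges over the polynomials and $\mu$ over the representing measures on $\T^S$ (see \cite[Section~II.2]{Gamelin}). Let $S$ consist of primes greater than $P$, let $0<r<1$, and take $\Phi(z)=|F_S(rz)|^2$. We obtain a polynomial $Q$ with $\mre Q\geq\Phi$ on $\T^S$ and $0\leq Q(0)\leq\delta(P)+1/P$. Since $xe^{-x^2/\eps^2}\leq\eps$ for $x\geq0$, the function $G=\exp(-Q/\eps^2)$ satisfies
\[|G(z)|\leq1,\qquad|G(z)F_S(rz)|\leq\eps,\qquad G(0)\geq1-\eps^{-2}\big(\delta(P)+1/P\big)\]
in the closed polydisc. We substitute $z_p=p^{-s}$, let $S$ increase to the set of all primes greater than $P$, and let $r\to1^-$. By (F1), we get in the limit a function $B$ in the unit ball of $\Hi$ such that $\|BC_1^Pu\|_\infty\leq\eps$ and
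\[\|1-B\|_2^2\leq2-2B(+\infty)\leq2\eps^{-2}\big(\delta(P)+1/P\big).\]
The right-hand side is at most $\eps^2$ when $P$ is large.
\end{proof}

We next localize functions that oscillate rapidly in the small primes. It is essential that the threshold $X$ below is independent of $P$.

\begin{lemma}\label{lem:high}
Let $U$ be a neighbourhood of a compact set $E$ of diameter at most $1$ and let $0<\eps<1$. There is $X=X(E,U,\eps)$ with the following property. If $P\geq2$, if $\|u\|_\infty\leq1$, and if $C_n^Pu=0$ for every $P$-smooth $n\leq X$, then there is $v$ in $\Hi$ such that $\|v\|_\infty\leq10$, $|v|\leq\eps$ outside $U$, and $|u-v|\leq\eps$ on some neighbourhood of $E$.
\end{lemma}

\begin{proof}
Set $\eta=\eps/10$. Let $\phi_0$ and $M_0$ be given by Lemma~\ref{lem:peak} for $E$, $U$, $\eta$, and the prime $2$. Let $J$ be an interval of length $\ell=2\pi/\log2$ that contains $E$ in its interior, and choose $R$ so large that $\beta=\mathbf{1}_J\ast K_R$ is greater than $1-\eta$ on $E$. Note that
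\begin{equation}\label{eq:partition}
\beta\geq0\qquad\text{and}\qquad\sum_{m\in\mathbb{Z}}\beta(x+m\ell)=1.
\end{equation}
We set $X=2^{M_0}e^R$. Suppose that $P$ and $u$ are as in the statement, and let $p_1,\ldots,p_d$ be the primes up to $P$.

\emph{The terms of high degree.} Starting from $U_1=U$, let $\phi_j$ and $M_j$ be given by Lemma~\ref{lem:peak} for $E$, $U_j$, $\eta/d$, and the prime $p_j$, and set
\[U_{j+1}=\{\tau\in U_j\,:\,|\phi_j(i\tau)-1|<\eta/d\}\]
for $j=1,\ldots,d$. Let $\Sigma_{j,m}$ be the Fej\'er mean that multiplies the $n$th coefficient by $(1-\alpha/m)_+$, where $\alpha$ is the exponent of $p_j$ in $n$. It is a contraction on $\Hi$. For an integer $L\geq1$, the operator
\[T_j=\frac{(M_j+L)\Sigma_{j,M_j+L}-M_j\Sigma_{j,M_j}}{L}\]
keeps the terms with $\alpha\leq M_j$, removes those with $\alpha\geq M_j+L$, and has norm at most $1+2M_j/L$. We choose $L$ so large that the product of these $d$ bounds is at most $2$. Then the functions $w_0=u$ and $w_j=T_jw_{j-1}$ satisfy $\|w_j\|_\infty\leq2$. The coefficients of $w_{j-1}-w_j$ are supported on the multiples of $p_j^{M_j}$, so
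\[v_1=\sum_{j=1}^d\phi_j\,(w_{j-1}-w_j)\]
is in $\Hi$. We have $|v_1|\leq4\eta$ outside $U$ and $|u-w_d-v_1|\leq4\eta$ on $U_{d+1}$. On $U_l\setminus U_{l+1}$, the function $\phi_j$ is within $\eta/d$ of $1$ for $j<l$ and within $\eta/d$ of $0$ for $j>l$. The sum therefore telescopes, and on this set
\[|v_1|\leq|u-w_{l-1}|+|w_{l-1}-w_l|+4\eta\leq7+4\eta.\]
It follows that $\|v_1\|_\infty\leq8$.

\emph{The terms of bounded degree.} It remains to deal with $w_d$, which is a finite sum
\[w_d(s)=\sum_nn^{-s}c_n(s),\qquad c_n=C_n^Pw_d,\]
over $P$-smooth integers $n>X$. For real $x$, define an element of $\Hi$ by
\[W_x=\sum_nn^{-ix}c_n.\]
Let $\Omega$ be the set of full measure where all the functions $c_n$ have boundary values. For $\tau$ in $\Omega$ we have $W_x(i\tau)=(w_d)_\chi(i\tau)$, where $\chi(p)=p^{-i(x-\tau)}$ for $p\leq P$ and $\chi(p)=1$ for $p>P$. Hence $\|W_x\|_\infty\leq2$ by (F2). We now periodize in $x$ and set
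\[\widetilde W_x=\sum_{m\in\mathbb{Z}}\beta(x+m\ell)W_{x+m\ell}=\sum_ne_n(x)c_n,\qquad e_n(x)=\sum_{m\in\mathbb{Z}}\beta(x+m\ell)n^{-i(x+m\ell)}.\]
By \eqref{eq:partition}, we have $\|\widetilde W_x\|_\infty\leq2$ for every $x$ and $\|\widetilde W_x-W_x\|_\infty<4\eta$ for $x$ in $E$.

The function $e_n$ is continuous and has period $\ell$. The coefficient of $2^{-ijx}$ in its Fourier series is
\[\frac1\ell\int_\R\beta(x)\,(2^j/n)^{ix}\,dx,\]
which vanishes unless $ne^{-R}<2^j<ne^R$. Since $n>X$, we see that $e_n$ is a finite linear combination of the functions $2^{-ijx}$ with $j>M_0$. Thus $\phi_0(i\tau)e_n(\tau)$ is the boundary function of a Dirichlet polynomial, and
\[v_2(i\tau)=\sum_n\phi_0(i\tau)e_n(\tau)c_n(i\tau)=\phi_0(i\tau)\widetilde W_\tau(i\tau)\]
defines an element of $\Hi$. A bound for the norm of a linear combination of the $c_n$ holds at every point of $\Omega$, so we may use the bounds above with $x=\tau$. This gives $\|v_2\|_\infty\leq2$ and $|v_2|\leq2\eta$ outside $U$. The set
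\[U'=\{x\in\R\,:\,\|\phi_0(ix)\widetilde W_x-W_x\|_\infty<6\eta\}\]
contains $E$. It is open in the Kronecker topology, because $\phi_0(ix)$ and the finitely many functions $e_n(x)$ and $n^{-ix}$ are continuous in that topology. Since $w_d(i\tau)=W_\tau(i\tau)$, we get $|w_d-v_2|\leq6\eta$ on $U'$.

The function $v=v_1+v_2$ and the neighbourhood $U_{d+1}\cap U'$ have the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $\|u\|_\infty=1$. Fix $k\geq2$. If $n\leq k^2\leq P$, then $C_n^Pu=C_1^PC_n^{k^2}u$. Applying Lemma~\ref{lem:tail} to the finitely many functions $C_n^{k^2}u$ with $n\leq k^2$, we find $P\geq k^2$ and functions $B_{k,n}$ in the unit ball of $\Hi$ such that
\[\|1-B_{k,n}\|_2\leq k^{-3}\qquad\text{and}\qquad\|B_{k,n}(C_n^Pu-a_n)\|_\infty\leq k^{-3}.\]
Set
\[B_k=\prod_{n\leq k^2}B_{k,n}\qquad\text{and}\qquad y_k(s)=\sum_{n\leq k^2}\nu_k(n)n^{-s}C_n^Pu(s).\]
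Then $\|1-B_k\|_2\leq1/k$ and $\|B_k(y_k-V_ku)\|_\infty\leq1/k$. Comparing coefficients, we see that $y_k=\int_\R u_{\chi_x}L_k(x)\,dx$, where $\chi_x(p)=p^{-ix}$ for $p\leq P$ and $\chi_x(p)=1$ for $p>P$. Consequently $\|u-y_k\|_\infty\leq4$. Moreover, $C_n^P(u-y_k)=0$ for every $n\leq k$.

Let now $E$, $U$, and $0<\eps<1$ be given. We may shrink $U$ so that $1600\,\overline{d}(U)\leq\eps^2/2$. If $k\geq X(E,U,\eps/8)$, then Lemma~\ref{lem:high} applies to $(u-y_k)/4$. It yields $v$ in $\Hi$ such that $\|v\|_\infty\leq40$, $|v|\leq\eps/2$ outside $U$, and $|u-y_k-v|\leq\eps/2$ on a neighbourhood of $E$. We get $\|v\|_2\leq\eps$ from (F4), and (iii) holds when $k\geq2/\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:largest}}\label{sec:proof}
Set $d\omega(\tau)=d\tau/(1+\tau^2)$ and consider the boundary value map
\[\iota\colon(\K_\psi,\|\cdot\|_2)\to L^2(\omega).\]
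Its domain is complete by (F1), and it is the pointwise limit of the continuous maps $f\mapsto V_kf$. By Baire's theorem, the points of continuity of $\iota$ form a dense $G_\delta$ subset of $\K_\psi$.

\begin{lemma}\label{lem:continuity}
If $g$ is a point of continuity of $\iota$, then $|h|\leq|g|$ almost everywhere for every $h$ in $\K_\psi$.
\end{lemma}

\begin{proof}
We may assume that $\psi\leq1$. Suppose that $h$ is in $\K_\psi$ and that $|g|<|h|$ on a set of positive measure. If $a$ and $b$ are complex numbers with $|a|<|b|$, then $|1-cb|+|ca|<1$ for all $c$ near $1/b$. By considering a countable dense set of values of $c$, we find $c$ in $\mathbb{C}$ and $0<\delta<1/2$ such that the functions
\[u=1-ch\qquad\text{and}\qquad\widetilde u=cg\]
satisfy $|u|+|\widetilde u|<1-2\delta$ on a set of positive measure. Note that $h$ does not vanish on this set and that
\begin{equation}\label{eq:identity}
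g=ug+\widetilde uh.
\end{equation}
By Egorov's theorem, the set has a compact subset $E$ of positive measure and of diameter at most $1$ on which
\begin{equation}\label{eq:egorov}
|V_ku|+|V_k\widetilde u|<1-\delta
\end{equation}
for all large $k$. We keep $E$, $\delta$, and $A=40(\|u\|_\infty+\|\widetilde u\|_\infty)$ fixed, and we let $\eps>0$ be arbitrary.

Given a neighbourhood $U$ of $E$, we apply Theorem~\ref{thm:local} to $u$ and to $\widetilde u$ with the same large $k$. This gives functions $B_k$, $v$ and $\widetilde B_k$, $\widetilde v$. In view of \eqref{eq:identity}, we can define
\[g_U=B_k\widetilde B_k\big(g-vg-\widetilde vh\big)=B_k\widetilde B_k\big((u-v)g+(\widetilde u-\widetilde v)h\big).\]
The first expression shows that
\begin{equation}\label{eq:gU1}
\|g_U-g\|_2\leq4\eps,\qquad|g_U|\leq(1+A)\psi\text{ on }\R,\qquad|g_U|\leq(1+2\eps)\psi\text{ outside }U.
\end{equation}
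Let $U'\subseteq U$ be a neighbourhood of $E$ on which \eqref{eq:egorov} and both instances of Theorem~\ref{thm:local}~(iii) hold. The second expression shows that
\begin{equation}\label{eq:gU2}
|g_U|\leq(1-\delta+2\eps)\psi\text{ on }U'.
\end{equation}

The poor estimate on $U\setminus U'$ is removed by averaging. Choose an integer $L\geq A/\eps$, define $U_1=\R$ and $U_{j+1}=U_j'$, and set
\[f=\frac1L\sum_{j=1}^Lg_{U_j}.\]
The sets $U_j\setminus U_{j+1}$ are disjoint, so it follows from \eqref{eq:gU1} and \eqref{eq:gU2} that
\[\|f-g\|_2\leq4\eps,\qquad|f|\leq(1+3\eps)\psi\text{ on }\R,\qquad|f|\leq(1-\delta+2\eps)\psi\text{ on }U_{L+1}.\]
We have now made room near $E$. Let $Q$ be given by Lemma~\ref{lem:bump} for $E$, $U_{L+1}$, and $\eps$. Estimating separately on and outside $U_{L+1}$, we see that both functions
\[f_\pm=\frac{f\pm\delta Qh}{1+4\eps}\]
are in $\K_\psi$. They satisfy $\|f_\pm-g\|_2\leq9\eps$, while
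\[\int_\R|f_+-f_-|^2\,d\omega\geq\frac{\delta^2}{(1+4\eps)^2}\int_E|h|^2\,d\omega.\]
The last integral is positive and independent of $\eps$. Letting $\eps\to0^+$, we contradict the continuity of $\iota$ at $g$.
\end{proof}

The Szeg\H{o} function enters through a standard duality argument.

\begin{lemma}\label{lem:duality}
For every $s$ in $\mathbb{C}_0$, we have $\Sz_\psi(s)=\max_{f\in\K_\psi}|f(s)|$.
\end{lemma}

\begin{proof}
By (F1) and the Krein--\v{S}mulian theorem, $\Hi$ is weak-$\ast$ closed in $L^\infty(\R)$. The means $V_k$ show that the Dirichlet polynomials are weak-$\ast$ dense in it. Hence $\Hi$ is the annihilator of
\[\mathscr{A}=\left\{a\in L^1(\R)\,:\,\int_\R a(\tau)n^{-i\tau}\,d\tau=0\text{ for }n=1,2,3,\ldots\right\}.\]
The competitors in \eqref{eq:szego} are the functions $k$ in $P_s+\mathscr{A}$. For such $k$ and for $f$ in $\K_\psi$, we get $|f(s)|=|\int kf|\leq\int|k|\psi$.

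Conversely, $\rho(k)=\inf_{a\in\mathscr{A}}\int|k+a|\psi$ is a continuous seminorm on $L^1(\R)$. The Hahn--Banach theorem gives a linear functional that is dominated by $\rho$ and takes the value $\rho(P_s)=\Sz_\psi(s)$ at $P_s$. It is represented by a function $f$ that annihilates $\mathscr{A}$ and satisfies $|f|\leq\psi$. This means that $f$ is in $\K_\psi$ and $f(s)=\Sz_\psi(s)$.
\end{proof}

Together with (F1), the lemma shows that $\Sz_\psi$ can be approximated uniformly in $\mathbb{C}_\kappa$ by maxima of finitely many functions $|f|$ with $f$ in $\K_\psi$. This gives the almost periodicity mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
By Lemma~\ref{lem:continuity}, all points of continuity $g$ of $\iota$ have the same boundary modulus $\psi_\ast$, and $\K_\psi=\K_{\psi_\ast}$. For any such $g$, Lemma~\ref{lem:duality} yields
\[|g(s)|\leq\Sz_\psi(s)=\Sz_{\psi_\ast}(s)\leq\int_\R P_s(\tau)\psi_\ast(\tau)\,d\tau.\]
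Both the lower and the upper bound have boundary values $\psi_\ast$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:largest}, both conditions are equivalent to the identity $\psi=\psi_\ast$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Write $\psi_j=|f_j|$. If $\psi=\sup_j\psi_j$, then every $f_j$ is in $\K_\psi=\K_{\psi_\ast}$, so $\psi=\psi_\ast$. The second function is the supremum of the boundary moduli $|\sum_jc_jf_j|$, where $c$ ranges over the finitely supported sequences in the unit ball of the dual of $\ell^r$ whose entries have rational real and imaginary parts.
\end{proof}

\section{Semicontinuous and periodic moduli}\label{sec:explicit}
We begin with a sufficient condition in the spirit of \cite{Rudin69,Aleksandrov,SS}.

\begin{lemma}\label{lem:lsc}
If $\psi$ is lower semicontinuous in the Kronecker topology and $\psi\geq|Q_0|$ everywhere on $\R$ for some Dirichlet polynomial $Q_0\not\equiv0$, then $\psi$ is a boundary modulus.
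\end{lemma}

\begin{proof}
Suppose that $Q_0(i\tau_0)\neq0$, let $0<c<\psi(\tau_0)$, and set $A=c/|Q_0(i\tau_0)|$. The set $U$ where $A|Q_0|<\psi$ is a neighbourhood of $\tau_0$. Let $Q$ be given by Lemma~\ref{lem:peak} for $\{\tau_0\}$, $U$, and some $\eps<1/A$. The Dirichlet polynomial $h=AQQ_0$ is in $\K_\psi$, and $|h(i\tau_0)|>(1-\eps)c$. Outside the countable zero set of $Q_0$, the function $\psi$ is therefore the pointwise supremum of a family of continuous boundary moduli. By Lindel\"of's theorem a countable subfamily has the same supremum, so Corollary~\ref{cor:cone} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uc}]
The condition \eqref{eq:lsc} says that $\psi$ is lower semicontinuous in the Kronecker topology, so it is sufficient by Lemma~\ref{lem:lsc}. Suppose conversely that $\psi=|f|$. The Poisson representation and the uniform continuity of $\psi$ give $|f(\sigma+it)|\leq\psi(t)+\eta(\sigma)$ for every $t$, where $\eta(\sigma)\to0$ as $\sigma\to0^+$. Since the Dirichlet series converges uniformly on vertical lines in $\mathbb{C}_0$, we get
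\[|f(\sigma+i\tau)|=\lim_{k\to\infty}|f(\sigma+i\tau+i\tau_k)|\leq\liminf_{k\to\infty}\psi(\tau+\tau_k)+\eta(\sigma).\]
Hence \eqref{eq:lsc} holds for almost every $\tau$. Both of its sides are continuous in $\tau$, so it holds for every $\tau$.
\end{proof}

For the next proof, recall (see \cite[Section~2]{BKP}) that $f^\ast(\chi)=\lim_{\sigma\to0^+}f_\chi(\sigma)$ exists for almost every $\chi$ in $\T^\infty$ and has the Fourier series $\sum a_n\chi(n)$. Moreover, $\chi\mapsto f_\chi(\sigma)$ is continuous for each $\sigma>0$.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Write $\psi(\tau)=\varphi(q^{-i\tau})$ with $\varphi$ in $L^\infty(\T)$, and extend $\varphi$ harmonically to $\D$. A function $f$ in $\Hi$ is in $\K_\psi$ if and only if $|f(s)|\leq\varphi(q^{-s})$ in $\mathbb{C}_0$.

(a) The condition is necessary by \cite[Corollary~3.7]{BKP}. If it holds, then we take $f(s)=F(q^{-s})$, where $F$ is the outer function with modulus $\varphi$.

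(c) The multiplicative group of positive real numbers has a (discontinuous) character that is trivial on the rational numbers and takes a value $\zeta\neq1$ at $q$. By Kronecker's theorem, there is a sequence $(\tau_k)_{k\geq1}$ such that $q^{-i\tau_k}\to\zeta$ and $p^{-i\tau_k}\to1$ for each prime $p$. If $\psi=|f|$, then
\[|f(s)|=\lim_{k\to\infty}|f(s+i\tau_k)|\leq\varphi(\zeta q^{-s}).\]
Hence $\varphi(z)\leq\varphi(\zeta z)$ for almost every $z$ in $\T$. The two sides have the same integral, so they are equal. This contradicts the minimality of the period.

(b) Write $q=a/b$ in lowest terms, so that $a>b\geq2$. If the conditions hold, then we may take $\varphi$ to be lower semicontinuous and replace it by $\max(\varphi,|R|)$. Lemma~\ref{lem:lsc} then applies with $Q_0(s)=b^{-Ns}R(q^{-s})$, where $N$ is the degree of $R$.

For the converse, we first observe that the following are equivalent for every $f$ in $\Hi$ and every nonnegative $\varphi$ in $L^\infty(\T)$:
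\begin{enumerate}
\item[(i)] $|f(i\tau)|\leq\varphi(q^{-i\tau})$ for almost every $\tau$;
\item[(ii)] $|f_\chi(\sigma)|\leq\varphi(q^{-\sigma}\chi(q))$ for every $\chi$ and every $\sigma>0$;
\item[(iii)] $|f^\ast(\chi)|\leq\varphi(\chi(q))$ for almost every $\chi$.
\end{enumerate}
Indeed, (ii) implies the other two statements as $\sigma\to0^+$. Each of them gives (ii) for a dense set of $\chi$ by Poisson integration along the Kronecker flow, and both sides of (ii) are continuous in $\chi$.

Suppose that $\psi=|f|$, and let $\Gamma$ be the closed subgroup of $\T^\infty$ on which $\chi(q)=1$. Choose $n$ with $a_n\neq0$. Averaging $f^\ast(\chi\chi')\overline{\chi'(n)}$ over $\chi'$ in $\Gamma$, we get from (iii) that
\[\Big|\sum_ma_{nq^m}z^m\Big|\leq\varphi(z)\]
for almost every $z$ in $\T$. The sum extends over the integers $m$ for which $nq^m$ is an integer. It is finite since $a,b\geq2$, so it provides the polynomial $R$.

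Next, let $\lambda$ be the completely additive function with $\lambda(p)=\frac{\log a}{\log b}\log p$ if $p$ divides $b$ and $\lambda(p)=\log p$ otherwise. Then $\lambda(n)\geq\log n$. Since $\lambda(a)=\lambda(b)$, the characters $e^{-i\tau\lambda}$ belong to $\Gamma$. By (iii), the function
\[G_\sigma(\chi)=\int_\R f^\ast(\chi e^{-i\tau\lambda})P_\sigma(\tau)\,d\tau\sim\sum_{n=1}^\infty a_ne^{-\sigma\lambda(n)}\chi(n)\]
satisfies $|G_\sigma(\chi)|\leq\varphi(\chi(q))$ almost everywhere. We may take $G_\sigma$ to be continuous, since the same Fourier series is obtained by averaging the continuous function $\chi\mapsto f_\chi(\sigma)$ in the same way along the characters $e^{-i\tau(\lambda-\log)}$. The maximum
\[M_\sigma(z)=\max\{|G_\sigma(\chi)|\,:\,\chi(q)=z\}\]
over a coset of $\Gamma$ is then continuous on $\T$, and $M_\sigma\leq\varphi$ almost everywhere by Fubini's theorem. Hence $\varphi_0=\sup_{j\geq1}M_{1/j}$ is lower semicontinuous and $\varphi_0\leq\varphi$ almost everywhere. Since $G_\sigma\to f^\ast$ in $L^2(\T^\infty)$, the statement (iii) holds with $\varphi_0$ in place of $\varphi$. Therefore so does (i), which means that $\varphi=\varphi_0$ almost everywhere.
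\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolim}]
Set $S_1=1$. Given $S_k$, let $T_k=2^{k+1}S_k$ and let $U_k$ be a neighbourhood of $\{\tau:2S_k\leq|\tau|\leq T_k\}$ that does not meet $[-S_k,S_k]$ and satisfies $\overline{d}(U_k)<2^{-k-2}$. Then choose $S_{k+1}>T_k$ so large that $U_1\cup\cdots\cup U_k$ fills at most half of $[-S_{k+1},S_{k+1}]$. Let $U$ be the union of the sets $U_k$. By Lemma~\ref{lem:lsc}, there is $f$ in $\Hi$ with $|f|=1$ on $U$ and $|f|=1/2$ outside $U$. It maps $\mathbb{C}_0$ to $\D$.

Let $G(\xi,z)=\log|(1-\overline\xi z)/(\xi-z)|$. According to \cite[Theorem~1.5]{BKP}, we have
\[N_f(\xi,T)=G(\xi,f(+\infty))-I(\xi,T)+o(1),\qquad I(\xi,T)=\frac1{2T}\int_{-T}^TG(\xi,f(i\tau))\,d\tau,\]
for quasi-every $\xi$ in $\D$. Here $I(\cdot,T)$ is the Green potential of a measure on the circle $|z|=1/2$, whose mass is at least $1/2$ for $T=S_k$ and at most $2^{-k}$ for $T=T_k$. Thus $\inf_kI(\xi,S_k)>0$ for every $\xi$. On the other hand, $\sum_kI(\xi,T_k)$ is the potential of a finite measure, so it is finite for quasi-every $\xi$. For such $\xi$ we have $I(\xi,T_k)\to0$.
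\end{proof}

\section{Boundary values on tori}\label{sec:tori}
The argument of Section~\ref{sec:proof} carries over to the bidisc once we have counterparts of Lemma~\ref{lem:bump} and Theorem~\ref{thm:local}.

\begin{proof}[Proof of Theorem~\ref{thm:tori}~(a)]
We replace $\Hi$ by $H^\infty(\T^2)$, the measure $\omega$ by the Haar measure, the Kronecker topology by the usual topology of $\T^2$, and $\|\cdot\|_2$ by the norm
\[\|F\|_\circ=\max\{|F(z)|\,:\,|z_1|,|z_2|\leq1/2\}.\]
We still have $\|FG\|_\circ\leq\|F\|_\circ\|G\|_\infty$. The set $\K_\Psi$ is compact in this norm, and the inclusion into $L^2(\T^2)$ is the pointwise limit of the continuous maps given by the Fej\'er means.

Given a compact set $E$, an open set $U\supseteq E$, and $\eta>0$, choose a trigonometric polynomial $0\leq\phi\leq1$ such that $\phi>1-\eta$ on $E$ and $\phi<\eta$ outside $U$. For small $\eta$ and large $M$, the polynomial $Q=(z_1z_2)^M\phi$ has the properties listed in Lemma~\ref{lem:bump}.

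We turn to Theorem~\ref{thm:local}. In the proof of Lemma~\ref{lem:continuity}, we used about $V_ku$ only that these functions are continuous and converge to $u$ almost everywhere. It therefore suffices to prove the theorem with some other such sequence $u_k$ in their place. Let $A_k$ and $A_k'$ be the de la Vall\'ee Poussin means in the first and in the second variable that keep the powers up to $k$ and remove the powers from $2k$ on. They have norm at most $3$. For $l\geq k$, the polynomial $u_k=(A_lA_k'+A_kA_l'-A_kA_k')u$ satisfies
\[u-u_k=(1-A_k)(1-A_k')u+(1-A_l)A_k'u+A_k(1-A_l')u.\]
Let $r_1(z_1)$ be the supremum over $z_2$ of the modulus of the second term on the right, and let $r_2(z_2)$ be the supremum over $z_1$ of the modulus of the third. Since $A_k'u$ is a polynomial in $z_2$ with coefficients in $H^\infty(\T)$, and similarly for $A_ku$, we can choose $l=l(k)$ so that $r_1$ and $r_2$ have integrals at most $k^{-2}$. Let $b_j$ be the outer function with modulus $e^{-kr_j}$ and $b_j(0)>0$. Then $b_j(0)\geq e^{-1/k}$ and $|b_j|r_j\leq1/k$. We set
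\[B_k(z)=b_1(z_1)b_2(z_2)\qquad\text{and}\qquad v=\phi\cdot(1-A_k)(1-A_k')u.\]
Clearly $\|B_k\|_\infty\leq1$ and $\|1-B_k\|_\circ\to0$. If $\phi$ has degree at most $N$ in each variable and $k\geq N$, then $v$ is in $H^\infty(\T^2)$ and is divisible by $(z_1z_2)^{k-N}$. Since $\|v\|_\infty\leq16\|u\|_\infty$, it follows that $\|v\|_\circ\to0$ as $k\to\infty$. Moreover, $|v|\leq16\eta\|u\|_\infty$ outside $U$, and
\[|B_k(u-u_k-v)|\leq16\eta\|u\|_\infty+2/k\]
on the open set where $\phi>1-\eta$. Finally $u_k\to u$ in $L^2(\T^2)$, and we pass to a subsequence to get convergence almost everywhere.

The proofs of Lemma~\ref{lem:continuity}, Lemma~\ref{lem:duality}, Theorem~\ref{thm:largest}, and Theorem~\ref{thm:main} now apply as they stand. In the last step we use that the Poisson integral of a bounded function on a torus converges radially to that function almost everywhere \cite[\S2.3]{Rudin69}.
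\end{proof}

In three variables, oscillations on a sequence of analytic discs can force a divisibility property in the remaining variable.

\begin{proof}[Proof of Theorem~\ref{thm:tori}~(b)]
Let $D$ be a Cantor set of positive measure in $\T$, with complementary arcs $I_1,I_2,\ldots$. Let $0\leq b_k\leq1$ be a continuous function on $\T$ that vanishes outside $I_k$ and equals $1$ on a subarc. Choose trigonometric polynomials $t_k$ with $|t_k-b_k|\leq2^{-k}$ and integers $m_k\geq\max(k,\deg t_k)$. We use the coordinates $z_1=\zeta\lambda$ and $z_2=\lambda$ on $\T^2$, and we set
\[v=\sum_{k=1}^\infty(z_1z_2)^{m_k}t_k(z_1/z_2)=v_0(\zeta,\lambda)+\sum_{k=1}^\infty(\zeta\lambda^2)^{m_k}b_k(\zeta).\]
The partial sums of the first series are polynomials bounded by $2$, so $v$ is in $H^\infty(\T^2)$ and $|v|\leq2$. The function $v_0$ is the sum of a uniformly convergent series, so it is continuous. Let $0\leq a\leq1/4$ be a continuous function on $\T$ that vanishes on an arc but not identically, and define
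\[\Psi(z)=|1+a(z_3)v(z_1,z_2)|.\]
Let $a_j$ be the Fej\'er mean of $a$ of degree $j$. The functions $z_3^j(1+a_j(z_3)v)$ are in $H^\infty(\T^3)$, and their moduli converge uniformly to $\Psi$. Since $\Psi\geq1/2$, we can multiply them by constants tending to $1$ and obtain functions $F_j$ with $|F_j|\leq\Psi$ and $|F_j|\to\Psi$ uniformly. In $\D^3$, the function $\Sz_\Psi$ lies between $|F_j|$ and the Poisson integral of $\Psi$, so \eqref{eq:criteriond} holds.

Suppose that $|F|=\Psi$ for some $F$ in $H^\infty(\T^d)$. Let $F_\zeta$ and $v_\zeta$ denote the sections for fixed $\zeta$, viewed as functions of $(\lambda,z_3,z_4,\ldots)$. Since $z_1^\alpha z_2^\beta=\zeta^\alpha\lambda^{\alpha+\beta}$, each Fourier coefficient of $F_\zeta$ agrees almost everywhere with a polynomial in $\zeta$. There is consequently a set $Z$ of full measure in $\T$ on which $\zeta\mapsto F_\zeta$ is weakly continuous in $L^2$, and on which $F_\zeta$ is analytic in each variable and satisfies $|F_\zeta|=|1+av_\zeta|$.

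Fix $\zeta$ in $D\cap Z$, and choose $\zeta_k$ in $Z$ with $b_k(\zeta_k)=1$. We let $k\to\infty$ along a subsequence for which $\zeta_k\to\zeta$. Writing $\theta_k=(\zeta_k\lambda^2)^{m_k}$, we have $v_{\zeta_k}=v_\zeta+\theta_k+o(1)$ uniformly. The functions
\[G_k=\frac{F_{\zeta_k}}{1+av_{\zeta_k}}\qquad\text{and}\qquad G=\frac{F_\zeta}{1+av_\zeta}\]
are unimodular and analytic in $\lambda$, and
\begin{equation}\label{eq:slices}
F_{\zeta_k}-F_\zeta=(G_k-G)(1+av_\zeta)+aG_k\theta_k+o(1).
\end{equation}
The left-hand side tends weakly to $0$. So does $aG_k\theta_k$, since it is bounded and its frequencies in $\lambda$ are at least $2m_k$. As $|1+av_\zeta|\geq1/2$, we infer that $G_k\to G$ weakly. These functions are unimodular, so the convergence holds in the norm of $L^2$. Returning to \eqref{eq:slices}, we find that
\[\overline{\theta_k}\,(F_{\zeta_k}-F_\zeta)\to aG\]
in $L^2$. The functions on the left are analytic in $z_3$, and hence so is $aG$. But $aG$ vanishes for $z_3$ in an arc, so it vanishes identically. This is impossible, since $|aG|=a$.
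\end{proof}

\end{document}
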